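# Smaller Superpatterns and Universal Point Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point set is *universal* if every $n$-vertex planar graph has a crossing-free straight-line drawing with its vertices in the set. Bannister, Cheng, Devanny, and Eppstein obtained universal sets of size $n^2/4-\Theta(n)$ from superpatterns for the $213$-avoiding permutations. Gordon recently reduced the size of both objects to $n\,2^{(\sqrt2+o(1))\sqrt{\log_2 n}}$. We show that the constant $\sqrt2$ is not optimal for either problem, by lowering it to $\sqrt{5/\ln2-6}<1.102$. Our construction represents each long path of a tree by a polygonal chain that may change direction at only a limited number of scales.

## 1 Introduction

By Fáry's theorem, straight edges suffice to draw any planar graph without crossings. The vertex positions in such a drawing depend on the graph, and one may ask how many positions must be available to serve all graphs of a given order. A set $U_n\subset\mathbf R^2$ is a *universal point set* if every $n$-vertex planar graph has such a drawing with its vertices in $U_n$.

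The first universal sets were portions of the integer grid. Those of de Fraysseix, Pach, and Pollack [5], Schnyder [10], and Brandenburg [2] have roughly $n^2$, $n^2/2$, and $4n^2/9$ points. Bannister, Cheng, Devanny, and Eppstein [1] reached $n^2/4-\Theta(n)$ by reducing the problem to finding a short permutation that contains all $213$-avoiding permutations of a given length. Using the same reduction, Gordon [6] broke the quadratic barrier with a set of size
$$O\bigl(n\log n\cdot 2^{\sqrt{2\log_2 n}}\bigr).$$

In the other direction, Scheucher, Schrezenmaier, and Steiner [9] proved that $(1.293-o(1))n$ points are needed, and superpatterns for the $213$-avoiding permutations must have length $\Omega(n\log n)$ [1]. Linearly many points suffice for some subclasses, including the outerplanar graphs [7] and the bipartite planar graphs [4].

In this paper we improve the leading constant in Gordon's exponent. With
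$$C=\sqrt{5/\ln 2-6}=1.1015\ldots,$$
we construct:

- superpatterns for the $213$-avoiding permutations of length $n\,2^{(C+o(1))\sqrt{\log_2 n}}$; and
- universal point sets for planar graphs of size $n\,2^{(C+o(1))\sqrt{\log_2 n}}$.

For large $n$, both are smaller than the previous bounds by a factor of more than $2^{0.31\sqrt{\log_2 n}}$. We do not prove that $C$ is optimal.

From Gordon we take the representation of ordered trees by a fixed family of intervals, and the idea of allowing larger trees more length per node. His construction gives concentric intervals to the nodes of a long path. This needs few intervals, but a subtree hanging on one side of the path then consumes space on both sides. The resulting factor of two is the $2$ under his square root.

If intervals are viewed as points in the plane, concentric intervals lie on a line, while a representation that wastes no space follows an arbitrary staircase. We work between these extremes. At each scale, a piece of the path either stays on its current line, which wastes space, or leaves the line, which requires more intervals. The fluctuations that make the first choice expensive also make the second choice profitable, and we introduce a potential function that balances the two. The underlying principle, that a curve of bounded length is nearly straight at most scales, is familiar from analysis [8].

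## 2 Preliminaries

### 2.1 Permutation patterns

**Definition 1.** A permutation $\sigma$ *contains* $\pi$ if some subsequence of $\sigma$ is in the same relative order as $\pi$. We write $S_n(213)$ for the set of length-$n$ permutations that do not contain $213$. An *$S_n(213)$-superpattern* is a permutation containing every member of $S_n(213)$.

**Theorem 1** (Bannister et al. [1]). *If there is an $S_{n-3}(213)$-superpattern of length $M$, then the $n$-vertex planar graphs have a universal point set of size $M+3$.*

### 2.2 Interval representations

**Definition 2.** A *representation* of an ordered rooted forest assigns a closed interval to each node. The interval of a node must lie in the interior of its parent's interval. The intervals of siblings, and those of the roots, must be disjoint and appear in the given order.

**Lemma 1** (Gordon [6, Section 2]). *If a family of $M$ intervals contains a representation of every ordered rooted forest with $n$ nodes, then there is an $S_n(213)$-superpattern of length $M$.*

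We identify the interval $[x,-y]$ with the point $(x,y)$. Passing to a subinterval then means moving up and to the right.

### 2.3 Words and chains

All rectangles are axis-parallel. The *diagonal* of a rectangle joins its lower left and upper right corners. A *chain* is a sequence of rectangles in which the lower left corner of each is at least as large, in both coordinates, as the upper right corner of its predecessor.

**Definition 3.** Given $0<\varepsilon<1$, a *word* is a sequence of the *letters* $L=(1,\varepsilon)$ and $R=(\varepsilon,1)$. Its *weight* is the sum of its letters.

The letters will stand for nodes that hang to the left and to the right of a path.

## 3 Subdividing a rectangle

### 3.1 Loads

**Definition 4.** For $0\le c\le1$ and $\alpha,\beta>0$, call the triple $(c,\alpha,\beta)$ *curved* if $c^2\alpha<\beta$ and $c^2\beta<\alpha$. Let
$$N_c(\alpha,\beta)=\begin{cases}\dfrac{\alpha+\beta-2c\sqrt{\alpha\beta}}{1-c^2}&\text{if the triple is curved,}\\[2mm] \max(\alpha,\beta)&\text{otherwise.}\end{cases}$$
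The *$c$-load* of a word of weight $(a,b)$ in an $X\times Y$ rectangle is $N_c(a/X,b/Y)$.

Think of each letter as a small rectangle. If the $1$-load $\max(a/X,b/Y)$ is at most one, the letters fit in some chain. If the $0$-load $a/X+b/Y$ is at most one, they fit in a chain along the diagonal. Intermediate values of $c$ will correspond to a limited freedom to leave the diagonal.

The constant in our bounds comes from the function
$$G(c)=\frac{c(2-c)}{1+c},\qquad\text{with}\qquad \rho=\int_0^1G(c)\,dc=\frac52-3\ln2.$$

**Lemma 2.** *The function $N_c(\alpha,\beta)$ has the following properties.*

*(a) It is continuous, homogeneous of degree one in $(\alpha,\beta)$, and nondecreasing in $\alpha$ and in $\beta$. Moreover, $\max(\alpha,\beta)\le N_c(\alpha,\beta)\le\alpha+\beta$.*

*(b) Let $c<1$ and $g=\sqrt{\alpha\beta}/N_c(\alpha,\beta)$. The triple is curved exactly when $g>c$, and*
$$\nu_c(\alpha,\beta):=-\frac{\partial}{\partial c}\ln N_c(\alpha,\beta)=\frac{2\max(g-c,0)}{1-c^2}\le\frac1{1+c}.$$

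*(c) Suppose that the triple is curved and $N_c(\alpha,\beta)=1$. There are $p,q>0$ with $p+q=1$, and $\kappa\in(0,1]$, all depending continuously on the triple, such that*
$$N_c(\alpha u,\beta v)=pu+qv+2pq\,\frac{1-\kappa}{\kappa}\,(\sqrt u-\sqrt v)^2\tag{1}$$
*whenever $(c,\alpha u,\beta v)$ is curved, and*
$$(1-\kappa^2)\,\nu_c(\alpha,\beta)\le G(c).\tag{2}$$

**Proof.** For $\alpha\ge\beta$ and $c<1$, both cases of the definition are given by
$$N_c(\alpha,\beta)=\alpha+\frac{\max(\sqrt\beta-c\sqrt\alpha,\,0)^2}{1-c^2}.$$
The last term is at most $\alpha(1-c)/(1+c)$. This proves continuity, the lower bound in (a), and differentiability in $c$. Homogeneity is clear. Monotonicity holds because the partial derivatives in $\alpha$ and $\beta$ are positive at curved triples.

By homogeneity, assume $N_c(\alpha,\beta)=1$. If the triple is not curved, then $g\le c$ and $\nu_c=0$. If it is curved, then $\alpha+\beta=1-c^2+2cg$, and $\alpha+\beta\ge2g$ gives $g\le(1+c)/2$. Put
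$$p=\frac{\alpha-cg}{1-c^2},\qquad q=\frac{\beta-cg}{1-c^2}.$$
These numbers are positive and sum to one. Their product is $g(g-c)/(1-c^2)$, so $g>c$. Differentiation now gives (b). In particular $N_c\le N_0$, which completes (a).

Set $w=2(g-c)\le1-c$ and $\kappa=w/(w+c)\le1-c$. Expanding the definition gives (1), with coefficient
$$\frac{cg}{1-c^2}=2pq\,\frac cw=2pq\,\frac{1-\kappa}\kappa.$$
Finally, $(1-\kappa)w=c\kappa$, so
$$(1-\kappa^2)\nu_c=\frac{c\kappa(1+\kappa)}{1-c^2}\le\frac{c(1-c)(2-c)}{1-c^2}=G(c).\qquad\square$$

### 3.2 The subdivision lemma

Given $0<\gamma<1$ and a positive integer $m$, let $\delta=(\rho+\gamma)/m$. Define $0=c_0<c_1<\dots<c_m=1$ by
$$\int_{c_{i-1}}^{c_i}(G(t)+\gamma)\,dt=\delta.\tag{3}$$
Since $0\le G\le1$, we have $\delta/2\le c_i-c_{i-1}\le\delta/\gamma$. The index $i$ will count how many more times a piece of a word may leave a diagonal.

**Lemma 3.** *Let $m$ be sufficiently large in terms of $\gamma$ alone. Suppose that a word has $c_i$-load at most $\Lambda$ in a rectangle $Q$. Cut the word into $B$ parts of equal length, where $B$ is a power of two. Then there is a chain $Q_1,\dots,Q_B$ inside $Q$ in which each part $j$ is of one of two kinds:*

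- ***aligned:*** *the diagonal of $Q_j$ lies on the diagonal of $Q$, and the part has $c_i$-load at most $e^\delta\Lambda$ in $Q_j$; or*
- ***displaced:*** *$i\ge1$, and the part has $c_{i-1}$-load at most $e^\delta\Lambda$ in $Q_j$.*

*Each side of $Q_j$ is at most $2/(\varepsilon B)$ times the corresponding side of $Q$.*

**Proof.** Implied constants in this proof depend only on $\gamma$. Write $c=c_i$. Let $Q$ have sides $X,Y$, let the word have weight $(a,b)$, and assume that its load is exactly $\Lambda$. Put $\alpha=a/(\Lambda X)$ and $\beta=b/(\Lambda Y)$, so that $N_c(\alpha,\beta)=1$.

Write the weight of part $j$ as $(ax_j,by_j)/B$. The $x_j$ and the $y_j$ each have average one and are at most $1/\varepsilon$. The parts have equal length, so
$$ax_j+by_j=a+b.\tag{4}$$

Choose units on the two axes that make $Q$ a square of side $e^\delta$. If part $j$ receives sides $\xi_j/B$ and $\eta_j/B$ in these units, then its $t$-load is
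$$e^\delta\Lambda\cdot N_t(\alpha x_j/\xi_j,\ \beta y_j/\eta_j).$$
We must make the last factor at most one for the appropriate $t$, while keeping the total width and total height at most $e^\delta$. We always place the rectangles corner to corner, starting from the lower left corner of $Q$. Every choice below satisfies $\xi_j,\eta_j\le2\max(x_j,y_j)$, which gives the last assertion of the lemma.

If $i=0$, take $\xi_j=\eta_j=\alpha x_j+\beta y_j$. All parts are then aligned, and both totals equal one. From now on let $i\ge1$, $c'=c_{i-1}$, and $\Delta=c-c'$. By Lemma 2(b),
$$N_{c'}\le e^\Delta N_c.\tag{5}$$

**Case 1:** $N_{c'}(\alpha,\beta)\le e^\delta$. Take $(\xi_j,\eta_j)=e^\delta(x_j,y_j)$ and declare every part displaced.

Suppose that Case 1 does not apply. By (3), some $t\in[c',c]$ has $\nu_t(\alpha,\beta)>G(t)+\gamma$. We have
$$\frac1{1+t}-G(t)=\frac{(1-t)^2}{1+t}\qquad\text{and}\qquad N_t(\alpha,\beta)\ge1,$$
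so Lemma 2(b) gives $1-t>\sqrt\gamma$ and $\sqrt{\alpha\beta}-t>\gamma^{3/2}/2$. Hence, for large $m$,
$$1-c\ge\gamma^2/4,\qquad \sqrt{\alpha\beta}-c\ge\gamma^2/4.$$
Together with $N_c(\alpha,\beta)=1$, these inequalities define a compact set of curved triples that depends only on $\gamma$. Thus $p,q,\kappa$ are bounded away from zero. Also, (1) holds in a neighborhood of $(1,1)$ of uniform size, and the Taylor estimates below are uniform.

For small $0\le s'\le s$, equation (1) gives
$$N_c\Bigl(\frac\alpha{1+qs},\frac\beta{1-ps'}\Bigr)=1-pq(s-s')+O(s^2).$$
We can therefore fix $s_0\in(0,1)$, depending only on $\gamma$, such that
$$N_c\Bigl(\frac\alpha{1+qs},\frac\beta{1-ps'}\Bigr)\le1\quad\text{if } 0\le s'\le s\le s_0\text{ and } s-s'\ge\frac{s^2}{2s_0},\tag{6}$$
and likewise with the axes exchanged. Let $\zeta=s_0/2$.

The remaining cases depend on the squared Hellinger distance
$$r=\frac1{2B}\sum_j(\sqrt{x_j}-\sqrt{y_j})^2=1-\frac1B\sum_j\sqrt{x_jy_j}.$$

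**Case 2:** $r\ge\Delta/(\zeta pq)$. Put
$$\xi_j=x_j+\zeta q(\sqrt{x_jy_j}-x_j),\qquad \eta_j=y_j+\zeta p(\sqrt{x_jy_j}-y_j).$$
We claim that $N_c(\alpha x_j/\xi_j,\beta y_j/\eta_j)\le1$. By symmetry, assume that $t=\sqrt{y_j/x_j}\ge1$. Then $\xi_j/x_j=1+qs$ and $\eta_j/y_j=1-ps'$, where
$$s=\zeta(t-1),\qquad s'=\zeta(1-1/t)\le\zeta,\qquad s-s'=\frac{s^2}{s+\zeta}.$$
If $s\le s_0$, the claim follows from (6). Otherwise it follows from monotonicity and (6) applied to the pair $(s_0,\zeta)$.

The total width and height are $1-\zeta qr$ and $1-\zeta pr$, both at most $e^{-\Delta}$. Enlarge every rectangle by the factor $e^\Delta$. By (5), all parts now meet the requirement for displaced parts.

**Case 3:** $r<\Delta/(\zeta pq)$. Here $r=O(\delta)$. We first remove the large fluctuations by a Calderón–Zygmund decomposition [3].

Let $\theta=\delta^{1/3}$, and consider the intervals obtained by repeatedly halving $\{1,\dots,B\}$. Call such an interval *exceptional* if it is maximal among those on which the average of $(\sqrt{x_j}-\sqrt{y_j})^2$ exceeds $\theta^2$. For large $m$ the whole index set is not exceptional, so each exceptional interval has average at most $2\theta^2$. These intervals cover a fraction at most $2r/\theta^2=O(\theta)$ of the indices.

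Partition the indices into *groups*: the exceptional intervals and the remaining singletons. For a group, let $\mu$ be the fraction of indices it contains, let $x,y$ be the averages of $x_j,y_j$ over it, and let $d=x-y$. By Cauchy–Schwarz, $(\sqrt x-\sqrt y)^2$ is at most the group's average of $(\sqrt{x_j}-\sqrt{y_j})^2$. By (4), the number one lies between $x$ and $y$. Consequently
$$x,y=1+O(\theta),\qquad \sigma:=\sum_{\text{groups}}\mu d^2=O(\delta).$$

For $\lambda\in[0,1]$, put $\xi=x-\lambda qd$ and $\eta=y+\lambda pd$. Then $\sum\mu\xi=\sum\mu\eta=1$, and
$$p\frac x\xi+q\frac y\eta=1-\frac{pq\lambda(1-\lambda)d^2}{\xi\eta},\qquad \frac x\xi-\frac y\eta=\lambda d\,(1+O(\theta)).$$
Substituting in (1), we obtain
$$N_c(\alpha x/\xi,\beta y/\eta)=1+(\psi(\lambda)+O(\theta))\,d^2,\qquad \psi(\lambda)=pq\Bigl(\frac{1-\kappa}{2\kappa}\lambda^2-\lambda(1-\lambda)\Bigr).$$

A rectangle assigned to a group can be shared among its parts, by dividing the width in proportion to the $x_j$ and the height in proportion to the $y_j$. Every part then has the same load as the group. We compare two assignments.

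*Staying on the diagonal.* Take $\lambda=1$, so that $\xi=\eta$. Give each group a square of side $\mu\xi\,N_c(\alpha x/\xi,\beta y/\eta)$. Enlarge the squares of the exceptional groups by the factor $e^\Delta$ and share them among their parts, which are displaced. All other parts are aligned. The enlargement costs $O(\theta\delta)$, so the total width and height are at most
$$1+\psi(1)\sigma+O(\theta\delta).\tag{7}$$

*Leaving the diagonal.* Take $\lambda=\lambda^*=\kappa/(1+\kappa)$. Give each group a rectangle with sides $\mu N_{c'}(\alpha x/\xi,\beta y/\eta)\,(\xi,\eta)$ and share it among its parts, all of which are displaced. Using $c'$ in place of $c$ multiplies the sides by $1+(\nu+O(\theta))\Delta$, where $\nu=\nu_c(\alpha,\beta)$. The totals are therefore at most
$$1+\psi(\lambda^*)\sigma+\nu\Delta+O(\theta\delta).\tag{8}$$

Now
$$\psi(1)=\frac{pq(1-\kappa)}{2\kappa},\qquad\psi(\lambda^*)=-\frac{pq\,\kappa}{2(1+\kappa)},$$
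and so $\kappa^2\psi(1)+(1-\kappa^2)\psi(\lambda^*)=0$. Average (7) and (8) with weights $\kappa^2$ and $1-\kappa^2$. By (2) and (3), the smaller of the two is at most
$$1+G(c)\Delta+O(\delta^{4/3})=1+\delta-\gamma\Delta+O(\delta^{4/3}).$$
Since $\Delta\ge\delta/2$, this is at most $e^\delta$ for large $m$. $\square$

## 4 Superpatterns for $S_n(213)$

### 4.1 Parameters

Fix $\gamma$, and fix $m$ large enough for Lemma 3. Choose an integer $T$ with $e^{\gamma\delta T}\ge2$. Choose a power of two $\varepsilon<1/2$ small enough that
$$\frac{(1+\varepsilon)(1+4\varepsilon)}{1-2\varepsilon}\le e^{\gamma\delta}.\tag{9}$$
In this section, implied constants may depend on all of these parameters.

Let $\omega=(1+2\gamma)\delta$ and $A_k=e^{\omega k}$. Let $B_k$ be the largest power of two not exceeding $A_k^{1/(m+1)}$, and put $n_0=1$ and $n_k=B_1B_2\cdots B_k$. Fix $k_0>T$ such that $\varepsilon n_{k_0-T}$ is an integer.

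**Definition 5.** The *class* of a tree is the least $k\ge0$ such that the tree has at most $n_k$ nodes.

We describe a recursive procedure that represents an $s$-node ordered tree of class $k$ inside any prescribed open interval of length at least $A_ks$. We then count the intervals that the procedure can use.

For a tree of class at most $k_0$, take an open subinterval of length $s$. It contains at least $2s$ points of $\frac14\mathbf Z$, and we use these as endpoints. In the next two subsections the tree has class $k+1$, where $k\ge k_0$.

### 4.2 From trees to words

Call a node *big* if its subtree has more than $n_k$ nodes. Deleting the big nodes leaves a collection of *small trees*, each of class at most $k$. The big nodes form a tree with fewer than $s/n_k$ leaves. Whenever a big node has two or more big children, cut the edges to those children. This divides the big nodes into fewer than $2s/n_k$ paths.

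If the root of a small tree has a big sibling to its right, we call it a *left tree* of the nearest such sibling. If it has big siblings only to its left, we call it a *right tree* of the nearest one. The remaining small trees hang from nodes with no big child, and we also treat them as left trees.

We form a list for each path by visiting its nodes from top to bottom. For each node, we list its left trees from left to right, then its right trees from right to left, and then the node itself. If the last node has no big child, we append the subtrees of its children from left to right.

We convert the list into a word. A big node becomes one letter $L$. A left tree with $t$ nodes becomes a *run* $L^t$, and a right tree with $t$ nodes becomes a run $R^t$.

We pad the word as we write it. For a small tree of class $j+1$ with $k-T\le j<k$, we insert dummy letters before its run, and lengthen the run, so that the run begins and ends at multiples of $\varepsilon n_j$. This adds fewer than $2\varepsilon n_j$ letters, and the tree has more than $n_j$ nodes. At the end we add dummy letters to make the length a multiple of $\varepsilon n_k$. The words of all paths together have length at most
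$$(1+4\varepsilon)s.\tag{10}$$

For $k-T\le j\le k$, cut each word into *blocks of level $j$*, each of length $\varepsilon n_j$. A block of level $j$ is *solid* if it lies within the run of a tree of class greater than $j$. By the padding, a block that is not solid contains no letter of such a run. No block of level $k$ is solid.

### 4.3 From words to intervals

Define
$$\phi_j=A_k\,e^{(1+\gamma)\delta(j+1-k)},\qquad \tau_j=\varepsilon^3A_{k-T}\,n_j.$$
Our choice of parameters gives
$$e^{\gamma\delta}\phi_k=A_{k+1},\qquad \phi_j\ge A_{j+1}\ \ (j<k),\qquad \phi_{k-T}\ge2A_{k-T}.\tag{11}$$

Each block that we process receives a rectangle and a *counter* $i\in\{0,\dots,m\}$. We maintain the invariant that a block of level $j$ has $c_i$-load at most $1/\phi_j$ in its rectangle.

To *round* the rectangle of a level-$j$ block is to replace it by the largest subrectangle with corners in $\tau_j\mathbf Z^2$. Both coordinates of the block's weight are at least $\varepsilon^2n_j$. If its load is at most $1/\phi_j$, both sides of the rectangle are therefore at least $\tau_j/\varepsilon$. Rounding then increases the load by a factor of at most $1/(1-2\varepsilon)\le e^{\gamma\delta}$.

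**Top level.** For each level-$k$ block, of weight $(a,b)$, reserve a left interval of length $\phi_ka/(1-2\varepsilon)$ and a right interval of length $\phi_kb/(1-2\varepsilon)$. Arrange these intervals recursively. The region of a path consists of

1. the left intervals of its blocks, in order;
2. the regions of the paths that start at children of its last node, in order; and
3. the right intervals of its blocks, in reverse order.

By (9), (10), and (11), the total length is at most $A_{k+1}s$, so we can place the arrangement in the closure of the prescribed interval.

A block with left interval $[x_0,x_1]$ and right interval $[-y_1,-y_0]$ receives the rectangle $[x_0,x_1]\times[y_0,y_1]$. The rectangles of each word form a chain. Round them and give each the counter $m$. Since $c_m=1$, the invariant holds.

**Refinement.** To each nonsolid block of level $j>k-T$ that has received a rectangle, apply Lemma 3 with $B=B_j$. Its parts have load at most $e^\delta/\phi_j=e^{-\gamma\delta}/\phi_{j-1}$. An aligned part keeps its rectangle and inherits the counter. For a displaced part, round the rectangle and decrease the counter by one. This preserves the invariant. Solid blocks are not refined.

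**Bottom level.** Consider a nonsolid block of level $j=k-T$, with weight $(a,b)$ and an $X\times Y$ rectangle. By Lemma 2(a) and (11),
$$a/X+b/Y\le2/\phi_j\le1/A_j.$$
Give each letter $(a',b')$ a rectangle with sides $A_j(a'/X+b'/Y)\,(X,Y)$. These rectangles fit consecutively along the diagonal, and each has width at least $A_ja'$ and height at least $A_jb'$. If the letter stands for a big node, assign to that node an interior point $(x,y)$ of the letter's diagonal with
$$x+y\in\tfrac12A_{k-T}\mathbf Z.\tag{12}$$
Such a point exists because the two sides sum to more than $A_{k-T}$.

**Lemma 4.** *The assignment to the big nodes extends recursively to a representation of the whole tree inside the prescribed open interval.*

**Proof.** The final rectangles of each word, those of solid blocks and those of individual letters, form a chain. Consider a left tree of class $j$ with $t$ nodes.

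If $j>k-T$, its run is a union of solid blocks of level $j-1$, none of which lies in a solid block of higher level. By the invariant and (11), these blocks receive width at least $\phi_{j-1}\ge A_j$ per letter. If $j\le k-T$, each of its letters receives width at least $A_{k-T}\ge A_j$.

In either case, the rectangles of the run span an open range of $x$-coordinates of length at least $A_jt$. By induction we can represent the tree there. Right trees are handled in the same way, using the range of $-y$.

The lists and regions were ordered so that all interval endpoints now occur in the order in which a depth-first traversal enters and leaves the nodes. The endpoints are distinct, because we used open ranges and interior points. Thus they form a representation. $\square$

### 4.4 Counting the intervals

Given $n$, let $h$ be the least integer with $n_h\ge n$, and put $W=A_hn$. By placing its trees side by side, we can represent any $n$-node ordered forest inside $(0,W)$.

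**Lemma 5.** *Over all ordered forests with $n$ nodes, the procedure uses $O((h+1)W)$ distinct intervals.*

**Proof.** The base case uses intervals of bounded length with endpoints in $\frac14\mathbf Z$, and there are $O(W)$ of these. Fix $k$ with $k_0\le k<h$, and write $B=B_{k+1}$. We show that only $O(W)$ points can be assigned to big nodes of trees of class $k+1$.

The rectangles of level $k$ have sides $O(\tau_k)$. By the last assertion of Lemma 3, applied at most $T$ times, those of level $j$ have sides $O(\tau_j)$. A rounded rectangle of a given level is therefore determined, up to $O(1)$ choices, by its lower left corner.

Follow the blocks containing the letter of a big node from level $k$ down to level $k-T$, and record the rectangles that were rounded. After the first there are at most $m$ of them, since each decreases the counter. Their levels can be chosen in at most $2^T$ ways. We count the remaining choices in order.

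- The first rectangle has its lower left corner $(x,y)$ in $\tau_k\mathbf Z^2$, with $0\le x\le W$ and $0\le-y-x\le A_{k+1}n_{k+1}=O(B\tau_k)$. Since $\tau_k\le W$, there are $O(BW/\tau_k)$ choices.

- Suppose that consecutive recorded rectangles have levels $j>j'$. All blocks strictly between these levels were aligned. The level-$(j'+1)$ rectangle thus has its diagonal on the diagonal of the level-$j$ rectangle. The level-$j'$ rectangle lies within distance $O(\tau_{j'+1})$ of this known segment, whose length is $O(\tau_j)$. The number of choices for it is
$$O\bigl(\tau_j\tau_{j'+1}/\tau_{j'}^2\bigr)=O(B\tau_j/\tau_{j'}).$$

- If the last recorded rectangle has level $j$, the assigned point lies on its diagonal and satisfies (12). There are $O(\tau_j/A_k)$ such points.

The product of these bounds telescopes to $O(WB^{m+1}/A_k)$. This is $O(W)$, because $B^{m+1}\le A_{k+1}$. Summing over $k$ completes the proof. $\square$

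**Theorem 2.** *There are $S_n(213)$-superpatterns of length at most $n\,2^{(C+o(1))\sqrt{\log_2n}}$, where $C=\sqrt{5/\ln2-6}$.*

**Proof.** Lemmas 1, 4, and 5 give a superpattern of length $O((h+1)e^{\omega h}n)$. By the choice of $h$,
$$\ln n>\sum_{k=1}^{h-1}\ln B_k\ge\frac{\omega h(h-1)}{2(m+1)}-h\ln2,$$
and hence
$$\omega h\le\sqrt{2\omega(m+1)\ln n}+O(1).$$
Here $\omega(m+1)=(1+2\gamma)(\rho+\gamma)(1+1/m)$. This can be made arbitrarily close to $\rho$, by taking $\gamma$ small and then $m$ large. The shortest superpattern therefore has length at most
$$n\exp\bigl((\sqrt{2\rho}+o(1))\sqrt{\ln n}\bigr).$$
In base two the constant is $\sqrt{2\rho/\ln2}=C$. $\square$

Theorems 1 and 2 together give our bound for planar graphs.

**Theorem 3.** *There are universal point sets for the $n$-vertex planar graphs of size at most*
$$n\,2^{\left(\sqrt{5/\ln2-6}\,+\,o(1)\right)\sqrt{\log_2n}}=O\bigl(n\,2^{1.102\sqrt{\log_2n}}\bigr).$$

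## 5 Conclusion

We have lowered the constant multiplying $\sqrt{\log_2 n}$ in the exponent from $\sqrt2$ to less than $1.102$, both for $S_n(213)$-superpatterns and for universal point sets. We have not determined the best possible constant for either problem. Three questions follow from this work:

- What is $\limsup_{n\to\infty}\log_2(M_n/n)/\sqrt{\log_2n}$, where $M_n$ is the length of a shortest $S_n(213)$-superpattern?
- Lemma 3 chooses a subdivision using only the weights of the parts at the next scale. How much can be gained by looking at later scales as well?
- Can universal point sets be smaller than the shortest superpatterns by a factor of $2^{\Omega(\sqrt{\log n})}$?

## References

[1] M. J. Bannister, Z. Cheng, W. E. Devanny, and D. Eppstein. Superpatterns and universal point sets. *J. Graph Algorithms Appl.* 18(2):177–209, 2014.

[2] F. J. Brandenburg. Drawing planar graphs on $\frac89n^2$ area. *Electron. Notes Discrete Math.* 31:37–40, 2008.

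[3] A. P. Calderón and A. Zygmund. On the existence of certain singular integrals. *Acta Math.* 88:85–139, 1952.

[4] S. Felsner, H. Schrezenmaier, F. Schröder, and R. Steiner. Linear size universal point sets for classes of planar graphs. *Proc. 39th Symposium on Computational Geometry*, 2023.

[5] H. de Fraysseix, J. Pach, and R. Pollack. How to draw a planar graph on a grid. *Combinatorica* 10(1):41–51, 1990.

[6] T. Gordon. Almost linear universal point sets for planar graphs. arXiv:2609.10916, 2026.

[7] P. Gritzmann, B. Mohar, J. Pach, and R. Pollack. Embedding a planar triangulation with vertices at specified points. *Amer. Math. Monthly* 98(2):165–166, 1991.

[8] P. W. Jones. Rectifiable sets and the traveling salesman problem. *Invent. Math.* 102:1–15, 1990.

[9] M. Scheucher, H. Schrezenmaier, and R. Steiner. A note on universal point sets for planar graphs. *J. Graph Algorithms Appl.* 24(3):247–267, 2020.

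[10] W. Schnyder. Embedding planar graphs on the grid. *Proc. 1st ACM–SIAM Symposium on Discrete Algorithms*, 138–148, 1990.
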